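\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollaryi}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Cs}{\mathrm{C}^\ast}
\newcommand{\sr}{\mathsf{s}}
\newcommand{\rg}{\mathsf{r}}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\title{Approximately subhomogeneous cores and large subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

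\begin{abstract}
We show that a tracially completed Cartan pair which is locally approximated by subhomogeneous blocks has an approximately subhomogeneous (ASH) Cartan core, and that amenability alone does not provide such blocks. This settles two problems left open by Elliott and Niu. For a free minimal action of an amenable group with the uniform Rokhlin property and comparison, we construct a core inside the crossed product that is simple and centrally large in the sense of Archey--Phillips. This extends Putnam's orbit breaking subalgebras to all free minimal $\bb{Z}^d$-actions on compact metrizable spaces.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent Approximation by finite objects comes in two forms. In the local form, each finite amount of data is close to some finite object. In the global form, the finite objects fit into one increasing sequence. For measured equivalence relations the two forms agree, and by the theorem of Connes, Feldman and Weiss \cite{CFW81} both are equivalent to amenability. For $\Cs$-algebras one has to keep track of all invariant measures at once, and the finite pieces have to vary continuously.

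The model for a global approximation of this kind is Putnam's \emph{orbit breaking subalgebra} $C(X)\subset A_{\{y\}}\subset C(X)\rtimes\bb{Z}$ of a minimal homeomorphism \cite{Put89}. It is a simple inductive limit of subhomogeneous algebras, and it is close enough to the crossed product to control much of its structure \cite{LP10,TW13,EN17}. Phillips and Archey--Phillips isolated the relevant properties in the notions of \emph{large} and \emph{centrally large} subalgebras \cite{Phi14,AP20}. For free minimal $\bb{Z}^d$-actions on the Cantor set, such subalgebras come from work of Forrest and Phillips \cite{For00,Phi05}, and Phillips has announced an extension to systems with a free Cantor factor. For general actions no construction was at hand, and Niu introduced the \emph{uniform Rokhlin property} (URP) as a local substitute \cite{Niu22}.

Elliott and Niu recently compared the local and global forms for Cartan pairs completed in the uniform trace norm \cite{EN26}. Under the small boundary property they prove a uniform Connes--Feldman--Weiss theorem: amenability gives a dense AF pair. Without that property, finite-dimensional algebras have to be replaced by homogeneous ones, and they show that local approximation by homogeneous Cartan blocks is equivalent to a version of URP for relations. They leave two problems open \cite[Section~1]{EN26}. Can the local blocks be assembled into a compatible ASH Cartan core? Does amenability provide the local blocks? Our main result answers the first question positively. The terminology is in Definition~\ref{def:block}; it covers uniformly separable completed Cartan pairs and their homogeneous Cartan blocks.

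\begin{theoremi}\label{thmi:A}
Let $(D\subset M,K)$ be a locally subhomogeneous tracial pair. Then there are separable unital sub-$\Cs$-algebras
\[
D_0\subset B_1\subset B_2\subset\dots\subset M
\]
such that each $B_n$ is subhomogeneous, $D_0=B_n\cap D$ is a $\Cs$-diagonal in each $B_n$ and in $\overline{\bigcup_nB_n}$, the normalizers of $D_0$ normalize $D$, and the unit ball of $\bigcup_nB_n$ is $\|\cdot\|_{2,K}$-dense in that of $M$. If $M$ is norm separable and generated by normalizers of $D$, one can take $D_0=D$.
\end{theoremi}

For a crossed product, Theorem~\ref{thmi:A} gives an intermediate ASH subalgebra that is dense in the trace norm. Putnam's algebra has two further features: it is simple, and what it misses is small in the sense of Cuntz comparison. Both can be arranged.

\begin{theoremi}\label{thmi:B}
Let $G\acts X$ be a free minimal action of a countably infinite amenable group on a compact metrizable space, with URP and comparison. Then there are subhomogeneous algebras
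\[
C(X)\subset B_1\subset B_2\subset\dots\subset C(X)\rtimes G
\]
such that $B=\overline{\bigcup_nB_n}$ is simple and centrally large in $C(X)\rtimes G$.
\end{theoremi}

\begin{corollaryi}\label{cori:C}
The conclusion of Theorem~\ref{thmi:B} holds for every free minimal action of $\bb{Z}^d$ on a compact metrizable space, and for every free minimal almost finite action of a countably infinite group on such a space. If $X$ is totally disconnected, then $B$ can be taken to be AF.
\end{corollaryi}

For $\bb{Z}^d$ nothing is assumed about the dimension of $X$, the mean dimension, or the existence of a Cantor factor. By \cite{Phi14}, the crossed product therefore has the same trace simplex and the same radius of comparison as a simple ASH subalgebra containing $C(X)$.

The second question of Elliott and Niu has a negative answer, already for integer actions of mean dimension zero.

\begin{theoremi}\label{thmi:D}
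There is a free isometric action $\bb{Z}\acts X$ on a compact metric space such that the uniform tracial completion of $(C(X)\subset C(X)\rtimes\bb{Z})$ is not locally subhomogeneous.
\end{theoremi}

Let us describe the proofs. Two homogeneous blocks are usually in no useful relative position, and without small boundaries there may be no diagonal projections with which to align them. We give up homogeneity and adjoin the diagonal to each block. For a block given by a normalizer-preserving order zero map, Kopsacheilis showed that this produces a subhomogeneous algebra, and he described its intermediate subalgebras by equivalence relations that vary over the base \cite[Section~3]{Kop26}. We work directly with such relations, that is, with relatively compact open principal subgroupoids. Given an old relation and a much better new one, we use the new one on an open union of old classes that it does not cut, and keep the old one elsewhere. Rounding a new partition to an old one is familiar from hyperfiniteness arguments (cf.\ \cite{For00,CJMST23}). The point here is that the result is open, whatever the measure of the boundaries.

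For Theorem~\ref{thmi:B} we also have to connect the points left over at each stage to a prescribed open set. Comparison supplies the connecting arrows. On a connected space their domains overlap, so one point can receive several arrows, and adding them can create infinite classes. We prevent this by letting the arrows end in the columns of a thin tower which we first detach from the rest of the relation. Detaching the tower cuts further arrows, and we absorb these by giving the tower a F{\o}lner shape. This is done in Proposition~\ref{prop:step}.

Theorem~\ref{thmi:D} rests on a Borsuk--Ulam obstruction. Such obstructions were used against the marker property by Tsukamoto, Tsutaya and Yoshinaga \cite{TTY22}. Our example is modelled on the free isometric actions of Dranishnikov and Levin \cite{DL25}, who use the Sullivan conjecture to rule out embeddings into cubical shifts. We derive the statement we need from the Segal conjecture.

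\section{Preliminaries}

\noindent We denote the closed unit ball of a $\Cs$-algebra $A$ by $A^1$, its positive contractions by $A^1_+$, and Cuntz subequivalence in $A$ by $\precsim_A$. For an abelian sub-$\Cs$-algebra $D$, the set of \emph{normalizers} is $\mc{N}_A(D)=\{v\in A:vDv^*\cup v^*Dv\subset D\}$. See \cite{Kum86,Ren08} for $\Cs$-diagonals and Cartan subalgebras. A $\Cs$-algebra is \emph{$r$-subhomogeneous} if its irreducible representations have dimension at most $r$. This holds as soon as it has a separating family of representations of dimension at most $r$, so it passes to subalgebras.

All groupoids $\mc{G}$ are second countable, locally compact, Hausdorff and \'etale, with compact unit space $X$ and with source and range maps $\sr,\rg$. We write $Lx=L\cap\sr^{-1}(x)$ for $L\subset\mc{G}$. By \cite{Ren08}, a separable unital Cartan pair has the form $(C(X)\subset\Cs_{\mathrm r}(\mc{G},\Sigma))$ for a twist $\Sigma$ over an effective groupoid $\mc{G}$, its \emph{Weyl groupoid}. Elements of the algebra are continuous sections of a line bundle over $\mc{G}$ that vanish at infinity, and $\supp(a)$ denotes the open support. Supports of normalizers are bisections, and $\supp(vw)=\supp(v)\supp(w)$ for normalizers $v,w$. The expectation $E$ is restriction to $X$, and
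\begin{equation}\label{eq:inner}
E(a^*b)(x)=\sum_{\gamma\in\mc{G}x}\overline{a(\gamma)}\,b(\gamma).
\end{equation}

\begin{definition}
A subgroupoid $H\subset\mc{G}$ is \emph{bounded} if it is open, principal, relatively compact and contains $X$. For any open subgroupoid $H$ and compact $L\subset\mc{G}$, the \emph{cut} of $H$ along $L$ is the closed set $\partial_LH\coloneqq\sr(L\setminus H)$.
\end{definition}

For an open principal subgroupoid $H\supset X$, let $B(H)$ be the closure of the sections compactly supported in $H$. This is a copy of $\Cs_{\mathrm r}(H,\Sigma|_H)$, so it contains $C(X)$ as a $\Cs$-diagonal. If $H$ is bounded, then it is covered by finitely many bisections, so $\sup_x|Hx|<\infty$. The regular representations then show that $B(H)$ is subhomogeneous.

Let $\Delta$ be a nonempty compact set of invariant probability measures on $X$. Put $\capa(Y)=\sup_{\mu\in\Delta}\mu(Y)$ and $\|a\|_{2,\Delta}=\sup_{\mu\in\Delta}\mu(E(a^*a))^{1/2}$. If $Y$ is closed and $\capa(Y)<\varepsilon$, then compactness of $\Delta$ gives $\phi\in C(X)^1_+$ with $\phi|_Y=1$ and $\mu(\phi)<\varepsilon$ for all $\mu\in\Delta$.

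\begin{definition}
We say that $(\mc{G},\Delta)$ has \emph{small cuts} if for every compact $L\subset\mc{G}$ and $\varepsilon>0$ there is a bounded subgroupoid $H$ with $\capa(\partial_LH)<\varepsilon$.
\end{definition}

For a free action $G\acts X$ of a countable amenable group, $\Delta$ will be the set of all invariant probability measures. We identify the transformation groupoid with the orbit relation and write $x\sim_Hy$ for $(x,y)\in H$. An equivalence subrelation $H$ is open when all the sets
\[
H_g\coloneqq\{x\in X:gx\sim_Hx\},\quad g\in G,
\]
are open, and it is bounded when in addition only finitely many of them are nonempty. For finite $L\subset G$ we write $\partial_LH=X\setminus\bigcap_{l\in L}H_l$.

The action has \emph{URP} \cite{Niu22} if for every finite $L\subset G$ and $\varepsilon>0$ there are finitely many open sets $V_i\subset X$ and finite sets $F_i\subset G$ such that the levels $fV_i$, $f\in F_i$, are all pairwise disjoint, $|\{f\in F_i:Lf\not\subset F_i\}|\le\varepsilon|F_i|$, and $\capa(X\setminus\bigcup_iF_iV_i)<\varepsilon$. The relation whose nontrivial classes are the columns $F_iv$, $v\in V_i$, is bounded, and its cut along $L$ has capacity at most $2\varepsilon$. Thus \emph{URP implies small cuts}.

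Let $Y\subset X$ be closed, let $U\subset X$ be open and let $H$ be an open subrelation. We write $Y\prec_HU$ if there are $g_1,\dots,g_k\in G$ and open sets $A_i\subset H_{g_i}$ covering $Y$ such that the sets $g_iA_i$ are pairwise disjoint subsets of $U$. We omit $H$ when it is the whole orbit relation. The action has \emph{comparison} if $Y\prec U$ whenever $\mu(Y)<\mu(U)$ for all $\mu\in\Delta$ \cite[Section~3]{Ker20}.

\section{Local blocks give a compatible core}

\noindent In this section we prove Theorem~\ref{thmi:A}. We first show that bounded subgroupoids with small cuts can be chosen to increase.

\begin{lemma}\label{lem:merge}
Let $H,P\subset\mc{G}$ be bounded and let $O\subset X$ be an open $H$-invariant set with $H|_O\subset P$. Then $H\cup P|_O$ is a bounded subgroupoid.
\end{lemma}

\begin{proof}
The set is open and relatively compact, and it contains $X$. By the assumptions it equals $H|_{X\setminus O}\sqcup P|_O$, which is a union of two principal groupoids with disjoint unit spaces.
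\end{proof}

\begin{proposition}\label{prop:nested}
If $(\mc{G},\Delta)$ has small cuts, then there are bounded subgroupoids $H_1\subset H_2\subset\dots$ such that $\capa(\partial_LH_n)\to0$ for every compact $L\subset\mc{G}$. For any such sequence, $\bigcup_nB(H_n)$ is $\|\cdot\|_{2,\Delta}$-dense in $\Cs_{\mathrm r}(\mc{G},\Sigma)$.
\end{proposition}

\begin{proof}
Let $H$ be bounded, let $L$ be compact and let $\varepsilon>0$. Suppose that $L$ is covered by $m$ open bisections. Choose a bounded $P$ such that $Y\coloneqq\partial_{L\cup\overline{H}}P$ has capacity less than $\varepsilon/(m+1)$. Let $O$ be the $H$-saturation of $X\setminus Y$, which is open. If $\gamma\in H|_O$, there is $\eta\in H$ with $\rg(\eta)=\sr(\gamma)$ and $\sr(\eta)\notin Y$. Then $\eta$ and $\gamma\eta$ lie in $P$, and hence so does $\gamma$. By Lemma~\ref{lem:merge}, $H'\coloneqq H\cup P|_O$ is bounded.

An element of $L$ whose source and range lie outside $Y$ belongs to $P|_O$. Hence $\partial_LH'\subset Y\cup\sr(L\cap\rg^{-1}(Y))$, and invariance of the measures gives $\capa(\partial_LH')<\varepsilon$. The first assertion follows by induction along a sequence of compact sets that eventually contains every compact subset of $\mc{G}$.

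For the second assertion it suffices to approximate a section $w$ whose support lies in a compact subset $L$ of an open bisection $S$. Given $\varepsilon>0$, choose $n$ with $\capa(\partial_LH_n)<\varepsilon$, and $\phi\in C(X)^1_+$ equal to $1$ on $\partial_LH_n$ with $\mu(\phi)<\varepsilon$ for all $\mu\in\Delta$. The section $w(1-\phi)$ vanishes outside $S\cap H_n$. On sections supported in $S$ the $\Cs$-norm is the supremum norm, so $w(1-\phi)\in B(H_n)$. Finally $\|w\phi\|_{2,\Delta}\le\|w\|\varepsilon^{1/2}$.
\end{proof}

\begin{definition}\label{def:block}
A \emph{tracial pair} $(D\subset M,K)$ consists of a unital $\Cs$-algebra $M$, a maximal abelian sub-$\Cs$-algebra $D$ with a conditional expectation $E\colon M\to D$, and a nonempty compact set $K$ of tracial states satisfying $\tau\circ E=\tau$, such that
\[
\|a\|_{2,K}\coloneqq\sup_{\tau\in K}\tau(a^*a)^{1/2}
\]
is a norm in which $M^1$ is separable.

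A \emph{block} is a subhomogeneous sub-$\Cs$-algebra $C\subset M$, possibly non-unital, which is the closed linear span of $C\cap D$ and $\{v\in C\cap\mc{N}_M(D):v^2=0\}$. The pair is \emph{locally subhomogeneous} if for every finite $\mc{F}\subset M$ and $\varepsilon>0$ there is a block containing $\mc{F}$ up to $\varepsilon$ in $\|\cdot\|_{2,K}$.
\end{definition}

Suppose that $C$ is subhomogeneous and generated by normalizers of $D$, and that $C\cap D$ is a $\Cs$-diagonal in $C$. Then $C$ is a block. Indeed, the groupoid of $(C\cap D\subset C)$ is principal, so a partition of unity in $C\cap D$ splits any $v\in C\cap\mc{N}_M(D)$, up to a small error in norm, into pieces that are diagonal or have square zero. In particular, this applies to homogeneous Cartan blocks associated with finite covers, which are the local models considered in \cite{EN26}.

In a tracial pair, $E$ is faithful and $\|\cdot\|_{2,K}$-contractive, so $D$ is $\|\cdot\|_{2,K}$-closed in $M$.

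\begin{proposition}\label{prop:blocks}
Let $(D\subset M,K)$ be locally subhomogeneous and let $N_0\subset\mc{N}_M(D)$ be countable. There is a separable, unital, $\|\cdot\|_{2,K}$-dense sub-$\Cs$-algebra $A_0\supset N_0$ such that, with $D_0=A_0\cap D$,
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $(D_0\subset A_0)$ is a Cartan pair with expectation $E|_{A_0}$, and $\mc{N}_{A_0}(D_0)\subset\mc{N}_M(D)$,
\item its Weyl groupoid has small cuts with respect to $\Delta=\{\tau|_{D_0}:\tau\in K\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(a_i)_i$ be $\|\cdot\|_{2,K}$-dense in $M^1$. Choose blocks $C_n$ such that each of $a_1,\dots,a_n$ is within $1/n$, in $\|\cdot\|_{2,K}$, of a finite sum of elements of $C_n\cap\mc{N}_M(D)$. Closing off in countably many steps, we find a countable set $N\subset\mc{N}_M(D)$ with the following properties. It contains $1$, the set $N_0$ and all of these summands. It is closed under products, adjoints and $E$. Finally, for every $n$, each element of $N\cap C_n$ lies in the closed span of those elements of $N\cap C_n$ which belong to $D$ or have square zero. Let $A_0$ be the closed span of $N$.

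Then $A_0$ is $\|\cdot\|_{2,K}$-dense in $M$, so $D_0=E(A_0)$ is $\|\cdot\|_{2,K}$-dense in $D$. Multiplication by a fixed element is $\|\cdot\|_{2,K}$-continuous. Hence an element commuting with $D_0$ commutes with $D$, and a normalizer of $D_0$ normalizes $D$. The elements of $N$ normalize $D_0$, and (i) follows.

Write $A_0=\Cs_{\mathrm r}(\mc{G},\Sigma)$ and $D_0=C(X)$. The measures in $\Delta$ are invariant, being restrictions of traces. Since $N\cap C_n$ is closed under products and adjoints,
\[
Q_n\coloneqq X\cup\bigcup_{v\in N\cap C_n}\supp(v)
\]
is an open subgroupoid. Each $\gamma\in Q_n\setminus X$ lies in the support of some $v\in N\cap C_n$ with $v^2=0$. For this $v$, the function $v^*v$ is nonzero at $\sr(\gamma)$ and zero at $\rg(\gamma)$. In particular $Q_n$ is principal.

Suppose that $C_n$ is $r$-subhomogeneous, where $r\ge1$. We claim that $|Q_nx|\le r$ for all $x\in X$. We may assume that $Q_nx\neq\{x\}$, and we identify $Q_nx$ with the $Q_n$-orbit of $x$. The regular representation of $\Cs(N\cap C_n)$ at $x$ leaves $\ell^2(Q_nx)$ invariant. Let $y\ne z$ be points of the orbit, and choose $v$ as above for the arrow from $y$ to $z$. An operator commuting with $v^*v$ has zero $(y,z)$-entry, so the commutant of the representation on $\ell^2(Q_nx)$ consists of diagonal operators. Commuting with $v$ forces the diagonal entries at $y$ and $z$ to agree. The representation is thus irreducible, which proves the claim.

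Now let $L\subset\mc{G}$ be compact and let $\eta>0$. Write $L=L_1\cup\dots\cup L_m$, where each $L_i$ is a compact subset of an open bisection over which the line bundle is trivial, and choose $w_i\in A_0^1$ with $|w_i(\gamma)|=1$ for $\gamma\in L_i$. For large $n$ there are $b_i\in\operatorname{span}(N\cap C_n)$ with $\|w_i-b_i\|_{2,K}<\eta$. The set
\[
\Omega\coloneqq\bigcup_{i=1}^m\{\gamma\in\mc{G}:|b_i(\gamma)|>1/2\}
\]
is an open, relatively compact subset of $\mc{G}$ contained in $Q_n$. Let $H\subset Q_n$ be the subgroupoid generated by $\Omega\cup X$. By the claim, $H=(\Omega\cup\Omega^{-1}\cup X)^r$, so $H$ is bounded. On $L_i\setminus H$ we have $|w_i-b_i|\ge1/2$. By \eqref{eq:inner} this gives $\capa(\partial_LH)\le4m\eta^2$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:A}]
Take $(D_0\subset A_0)$ from Proposition~\ref{prop:blocks} and $(H_n)_n$ from Proposition~\ref{prop:nested}, and put $B_n=B(H_n)$. These algebras are subhomogeneous and contain $D_0$ as a $\Cs$-diagonal. Their closed union is $B(\bigcup_nH_n)$, in which $D_0$ is a $\Cs$-diagonal because $\bigcup_nH_n$ is principal. The union is $\|\cdot\|_{2,K}$-dense in $A_0$ and hence in $M$. To pass to unit balls, replace an approximant $b\in B_n$ of $a\in M^1$ by $b\min\{1,|b|^{-1}\}\in B_n^1$. This does not increase the distance to $a$ in any trace norm (see \cite[Section~2]{EN26}). For the last assertion choose $N_0$ to generate $M$, so that $A_0=M$.
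\end{proof}

\section{Simple cores that are centrally large}

\noindent Throughout this section, $G\acts X$ is a free minimal action of a countably infinite amenable group on a compact metrizable space, and $A=C(X)\rtimes G$ with canonical unitaries $u_g$. Then $X$ has no isolated points, each orbit meets each nonempty open set $V$ infinitely often, and $\inf_{\mu\in\Delta}\mu(V)>0$. The following proposition is the inductive step in the proof of Theorem~\ref{thmi:B}.

\begin{proposition}\label{prop:step}
Assume that the action has small cuts and comparison. Let $H$ be bounded, let $L\subset G$ be finite and symmetric with $e\in L$, and let $U\subset X$ be nonempty and open. Then there is a bounded $H'\supset H$ such that
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item every $H'$-class meets $U$, and
\item $\partial_LH'\prec_{H'}U$.
\end{enumerate}
\end{proposition}

\begin{proof}
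Fix a finite symmetric set $W\ni e$ such that $H_g=\emptyset$ for $g\notin W$, and disjoint nonempty open sets $U_1,U_2\subset U$. By Baire's theorem there is $x_0\in U_1$ whose orbit avoids the topological boundaries of all the sets $H_w$.

\smallskip\noindent\emph{Step 1: the tower.}
Choose a finite $S\subset G$ with $S^{-1}U_2=X$. For a finite set $F\ni e$, put
\begin{align*}
C&\coloneqq\{g\in G:gx_0\sim_Hfx_0\text{ for some }f\in F\},\\
J&\coloneqq\{g\in G:\text{for some $l\in L$, exactly one of $g,lg$ lies in }C\}.
\end{align*}
Then $F\subset C\subset WF$ and $J\subset LC$. We have
\[
|J\cap C|\le|L|\cdot|LWF\setminus F|
\]
and
\[
|\{g\in C:gx_0\in U_2\}|\ge|S|^{-1}|\{f\in F:Sf\subset F\}|.
\]
Choose $F$ so left invariant that the first upper bound is smaller than the second lower bound. Infinitely many $g\notin C$ also satisfy $gx_0\in U_2$. Hence there is an injection $\theta\colon J\to G$ such that $\theta(g)x_0\in U_2$ and
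\begin{equation}\label{eq:theta}
\theta(g)\in C\iff g\in C,\quad g\in J.
\end{equation}
Pick $g_0\notin C$ with $g_0x_0\in U$, and let $\Lambda_0\coloneqq LC\cup\theta(J)\cup\{g_0\}$. Choose an open neighborhood $V\subset U_1$ of $x_0$ so small that
\begin{enumerate}[label=(\alph*)]
\item the sets $gV$, $g\in\Lambda_0$, are pairwise disjoint,
\item $g_0V\subset U$ and $\theta(g)V\subset U_2$ for all $g\in J$,
\item for $c\in C$, $w\in W$ and $v\in V$, we have $cv\in H_w$ if and only if $cx_0\in H_w$.
\end{enumerate}
Condition (c) can be met by the choice of $x_0$. By (a) and (c), the \emph{columns} $Cv$, $v\in V$, are pairwise disjoint, and each is a union of $H$-classes.

\smallskip\noindent\emph{Step 2: a better relation, and targets for its cut.}
Choose a finite $S'\subset G$ with $(S')^{-1}g_0V=X$, and put $\Lambda\coloneqq\Lambda_0\cup S'$. Note that $\Lambda$ contains $L$, $C$ and $J$. Choose a bounded $P$ such that $Y\coloneqq\partial_{W\Lambda}P$ satisfies
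\[
(1+|C|)\capa(Y)<\inf_{\mu\in\Delta}\mu(V).
\]
The open set $V'\coloneqq V\setminus C^{-1}Y$ has $\mu(V')>\mu(Y)$ for every $\mu\in\Delta$, so $Y\prec V'$ by comparison. After shrinking the cover, we obtain open sets $A_1,\dots,A_k$ covering $Y$ and $g_1,\dots,g_k\in G$ such that the sets $g_i\overline{A_i}$ are pairwise disjoint subsets of $V'$. Put
\[
Z\coloneqq\bigcup_{i=1}^kg_i\overline{A_i},\qquad T\coloneqq CZ.
\]
The set $T$ is a closed union of columns. It is disjoint from $Y$, because $CV'$ is. Therefore the open sets $A_i'\coloneqq A_i\setminus T$ still cover $Y$.

\smallskip\noindent\emph{Step 3: merging away from $T$.}
Let $R$ be the relation obtained from $H$ by making each column $Cv$, $v\in V'$, into a single class. This is a bounded subgroupoid. Let $O$ be the complement of $T$ in the $H$-saturation of $X\setminus\partial_WP$. This set is open and $H$-invariant. Since $\partial_WP\subset Y$, it contains the columns over $V'\setminus Z$, and it misses those over $Z$. It is therefore $R$-invariant.

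We have $R|_O\subset P$. Indeed, the $H$-class of a point $x\notin\partial_WP$ lies in $Wx$, which lies in a single $P$-class. A column over $v\in V'$ lies in a single $P$-class because $v\notin Y$ and $C\subset\Lambda$. By Lemma~\ref{lem:merge},
\[
R'\coloneqq R\cup P|_O
\]
is bounded. Its classes inside $T$ are exactly the columns over $Z$.

If $x\notin Y$ and $\lambda\in\Lambda$, then $W\lambda x$ lies in the $P$-class of $x$. So $\lambda x\sim_Px$ and $\lambda x\notin\partial_WP$. It follows that
\begin{equation}\label{eq:related}
x\notin Y,\quad\lambda,\lambda'\in\Lambda,\quad\lambda x,\lambda'x\notin T\quad\Longrightarrow\quad\lambda x\sim_{R'}\lambda'x.
\end{equation}

\smallskip\noindent\emph{Step 4: adding the links.}
Let $H'$ be the equivalence relation generated by $R'$ and the \emph{links} $(g_ia,a)$, where $1\le i\le k$ and $a\in A_i'$. It is open, since it is generated by open sets of arrows. Every link starts outside $T$ and ends in $Z$. A column over $Z$ contains exactly one point of $Z$, by (a), and at most one link ends at that point, since the sets $g_iA_i'$ are disjoint. So in the graph whose vertices are the $R'$-classes and whose edges are the links, every edge has an endpoint of degree one. Any two $H'$-equivalent points are therefore joined by at most two links and three $R'$-steps. Hence $H'$ is bounded.

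\smallskip\noindent\emph{Step 5: verification.}
A point of $T\cup Y$ is $H'$-equivalent to a point of $Z\subset U$. If $x\notin T\cup Y$, choose $s\in S'$ with $sx\in g_0V$. Then $sx\in U\setminus T$ by (a) and (b), and $sx\sim_{H'}x$ by \eqref{eq:related}. This proves (i).

Let $x\in\partial_LH'\setminus Y$, and choose $l\in L$ with $lx\not\sim_{H'}x$. By \eqref{eq:related}, one of $x,lx$ lies in a column $Cv$ with $v\in Z$. The other does not lie in that column, so $x\in Jv$. Thus
\begin{equation}\label{eq:cut}
\partial_LH'\subset Y\cup JZ.
\end{equation}
For $g\in J$ and $v\in Z$ we have $gv\sim_{H'}\theta(g)v$. If $g\in C$, then by \eqref{eq:theta} both points lie in the column $Cv$. If $g\notin C$, then by \eqref{eq:theta} and (a) both lie outside $T$, and \eqref{eq:related} applies because $v\notin Y$. Since $H'$ is open, there is an open set $V''$ with $Z\subset V''\subset V$ such that $gv\sim_{H'}\theta(g)v$ for all $g\in J$ and $v\in V''$.

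By \eqref{eq:cut}, the open sets $A_i'$ and $gV''$, $g\in J$, cover $\partial_LH'$. Inside $H'$ they are carried to the sets $g_iA_i'\subset U_1$ and $\theta(g)V''\subset U_2$, and these are pairwise disjoint. This proves (ii).
\end{proof}

\begin{definition}[\cite{Phi14,AP20}]\label{def:large}
A unital sub-$\Cs$-algebra $B$ of an infinite-dimensional simple unital $\Cs$-algebra $A$ is \emph{centrally large} if for all $a_1,\dots,a_m\in A$, $\varepsilon>0$, $p\in A_+$ with $\|p\|=1$, and $q\in B_+\setminus\{0\}$, there are $c_1,\dots,c_m\in A$ and $h\in B^1_+$ such that
\begin{enumerate}[label=(L\arabic*)]
\item $\|c_j-a_j\|<\varepsilon$ and $(1-h)c_j\in B$ for all $j$,
\item $h\precsim_Bq$ and $h\precsim_Ap$,
\item $\|(1-h)p(1-h)\|>1-\varepsilon$,
\item $\|ha_j-a_jh\|<\varepsilon$ for all $j$.
\end{enumerate}
It is \emph{large} if the same holds without (L4).
\end{definition}

The next lemma is standard. We include the proof because we need the subequivalence inside $B$.

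\begin{lemma}\label{lem:support}
Let $C(X)\subset B\subset A$ be a sub-$\Cs$-algebra and let $q\in B_+\setminus\{0\}$. Then $f\precsim_Bq$ for some nonzero $f\in C(X)_+$.
\end{lemma}

\begin{proof}
Rescale so that $\|E(q)\|=E(q)(x)=1$ for some $x\in X$. Choose a finite sum $c=\sum_gf_gu_g$ with $\|q-c\|<1/4$. By freeness there is $d\in C(X)^1_+$ with $d(x)=1$ and $dcd=dE(c)d$. Then $\|dqd-dE(q)d\|<1/2$, so the nonzero function $f=(dE(q)d-1/2)_+$ satisfies $f\precsim_Bdqd\precsim_Bq$ by \cite[Proposition~2.2]{Ror92}.
\end{proof}

\begin{theorem}\label{thm:large}
Assume that the action has small cuts and comparison. Then there are bounded subgroupoids $H_1\subset H_2\subset\dots$ such that $B=\overline{\bigcup_nB(H_n)}$ is simple and centrally large in $A$.
\end{theorem}

\begin{proof}
Let $(L_n)_n$ be an increasing sequence of finite symmetric sets containing $e$, with union $G$. Let $(U_n)_n$ list a countable base of nonempty open sets, each infinitely often. Starting from the trivial relation, Proposition~\ref{prop:step} gives bounded $H_1\subset H_2\subset\dots$ such that every $H_n$-class meets $U_n$ and $\partial_{L_n}H_n\prec_{H_n}U_n$. Put $H=\bigcup_nH_n$, so that $B=B(H)$. Then all $H$-classes are dense, and
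\begin{equation}\label{eq:thin}
\partial_LH\prec_HU\quad\text{for all finite $L\subset G$ and nonempty open $U\subset X$.}
\end{equation}
By Lemma~\ref{lem:support}, a nonzero closed ideal of $B$ meets $C(X)$ in $C_0(\Omega)$ for some nonempty open set $\Omega$. This set is $H$-invariant, hence equal to $X$. So $B$ is simple.

Let $a_j,\varepsilon,p,q$ be as in Definition~\ref{def:large}, with $\varepsilon<1$. Fix $\mu\in\Delta$, let $\tau=\mu\circ E$, and put $z=(p-(1-\varepsilon/2))_+$. Since $\tau$ is faithful, $\tau(z)>0$. By Lemma~\ref{lem:support} there are nonzero $f_p,f_q\in C(X)_+$ with $f_p\precsim_Ap$ and $f_q\precsim_Bq$. The action is minimal and $\mu$ has no atoms, so there are a nonempty open set $U$ and $t\in G$ with
\begin{equation}\label{eq:U}
U\subset\supp(f_q),\qquad tU\subset\supp(f_p),\qquad4\mu(U)^{1/2}<\varepsilon\tau(z).
\end{equation}
Choose a finite symmetric $L\ni e$ and elements $c_j=\sum_{l\in L}f_{j,l}u_l$ with $\|c_j-a_j\|<\varepsilon/3$. Then choose $k\ge1$ with $\sum_l\|f_{j,l}\|<k\varepsilon/3$ for all $j$.

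We have $L^k\partial_LH\subset\partial_{L^{k+1}}H$. Indeed, if $ly\not\sim_Hy$ and $\lambda\in L^k$, then $y$ and $ly$ lie in $L^{k+1}\lambda y$, and they cannot both be equivalent to $\lambda y$. By \eqref{eq:thin} there are finitely many $g_i\in G$ and open sets $A_i\subset H_{g_i}$ covering $L^k\partial_LH$ such that the $g_iA_i$ are disjoint subsets of $U$. Choose $h_0\in C(X)^1_+$ equal to $1$ on $\partial_LH$ with $L^k\overline{\supp(h_0)}\subset\bigcup_iA_i$, and set
\[
h(x)\coloneqq\max_{0\le n\le k}\ \max_{\lambda\in L^n}\Big(1-\frac nk\Big)h_0(\lambda x),\quad x\in X.
\]
Then $h\in C(X)^1_+$ equals $1$ on $\partial_LH$, its closed support lies in $\bigcup_iA_i$, and $|h(lx)-h(x)|\le1/k$ for all $l\in L$ and $x\in X$.

Each $(1-h)f_{j,l}u_l$ is supported in a bisection contained in $H$, so (L1) holds. We also have $\|hc_j-c_jh\|<\varepsilon/3$, which gives (L4).

Choose $\phi_i\in C_c(A_i)_+$ with $\sum_i\phi_i=1$ on the closed support of $h$, and put $v=\sum_iu_{g_i}(\phi_ih)^{1/2}\in B$. Since the sets $g_iA_i$ are disjoint, $v^*v=h$. There is $f\in C_c(U)_+$ with $fv=v$, so $h=v^*fv\precsim_Bf$. By \eqref{eq:U} we have $f\precsim_{C(X)}f_q$ and $u_tfu_t^*\precsim_{C(X)}f_p$. This gives (L2).

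Finally, $\tau(h^2)\le\sum_i\mu(A_i)\le\mu(U)$. By the Cauchy--Schwarz inequality and \eqref{eq:U},
\[
\tau\big(z(1-h)p(1-h)\big)\ge\tau(zp)-2\mu(U)^{1/2}>(1-\varepsilon)\tau(z),
\]
and (L3) follows.
\end{proof}

Since URP implies small cuts, Theorem~\ref{thm:large} contains Theorem~\ref{thmi:B}.

\begin{remark}
Small cuts are necessary for the conclusion of Theorem~\ref{thmi:B}. Suppose that $B$ is large in $A$ and is the closure of an increasing union of subhomogeneous algebras $B_n\supset C(X)$. Since $A$ is nuclear, each $B_n$ comes from an open subgroupoid \cite{BEFPR21}, so it is a block. Taking $p\in C(X)$ with support of small capacity, we see from (L1) and (L2) that $B$ is $\|\cdot\|_{2,\Delta}$-dense in $A$. Proposition~\ref{prop:blocks}, with $A_0=A$, then gives small cuts.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cori:C}]
Free minimal $\bb{Z}^d$-actions have URP by \cite{Niu24} and comparison by \cite{Nar22}. A free minimal almost finite action has URP directly from the definition, and it has comparison by \cite[Section~9]{Ker20}. So Theorem~\ref{thmi:B} applies in both cases. If $X$ is totally disconnected, each $H_n$ is an increasing union of compact open subsets. Since $\sup_x|H_nx|<\infty$, each of these generates a compact open principal subgroupoid. Hence $B(H_n)$ is AF, and so is $B$.
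\end{proof}

\section{Amenability does not give local blocks}

\noindent We now prove Theorem~\ref{thmi:D}. Given positive integers $d_1,d_2,\dots$, let $S_j$ be the unit sphere of $\bb{C}^{d_j}$, and let $T$ act on $S_j$ by multiplication with $e^{2\pi i/2^j}$. Then $T$ generates an action of $\Gamma_k=\bb{Z}/2^k$ on $X_k=S_1\times\dots\times S_k$. It also generates a free action of $\bb{Z}$ on $X=\prod_{j\ge1}S_j$, which is isometric for the usual product metric.

We use equivariant stable cohomotopy. For a finite group $\Gamma$, a finite $\Gamma$-CW complex $Y$ and a real representation $V$, let $\pi^V_\Gamma(Y)$ be the group of equivariant stable homotopy classes of maps $Y_+\to S^V$. It is a module over the Burnside ring $A(\Gamma)$, whose augmentation ideal we denote by $I$. The \emph{Euler class} $e_V(Y)$ is represented by the map sending $Y$ to $0\in V$. It vanishes if there is an equivariant map $Y\to V\setminus\{0\}$, since scaling such a map gives a homotopy from $0$ to $\infty$.

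Carlsson's solution of the Segal conjecture \cite{Car84}, in the pro-group form of \cite{AHJM88}, states the following. If $E_1\subset E_2\subset\dots$ are finite $\Gamma$-subcomplexes exhausting $E\Gamma$, then the projections induce an isomorphism of pro-groups
\begin{equation}\label{eq:segal}
\big\{\pi^V_\Gamma(Y)/I^n\pi^V_\Gamma(Y)\big\}_n\ \cong\ \big\{\pi^V_\Gamma(Y\times E_d)\big\}_d.
\end{equation}

\begin{lemma}\label{lem:BU}
The integers $d_j$ can be chosen so that, for every $k$, every continuous function $X_k\to\bb{R}$ is constant on some $\Gamma_k$-orbit.
\end{lemma}

\begin{proof}
Let $V_k$ be the space of real functions on $\Gamma_k$ modulo the constants. A function on $X_k$ that is constant on no orbit gives an equivariant map $X_k\to V_k\setminus\{0\}$. It therefore suffices to arrange that $e_{V_k}(X_k)$ is not divisible by $2$. For $k=0$ this class is $1\in\bb{Z}$.

Suppose that $d_1,\dots,d_{k-1}$ have been chosen. Put $\Gamma=\Gamma_k$ and $\Pi=\pi_\Gamma^{V_k}(X_{k-1})$. The subgroup of order two in $\Gamma$ acts trivially on $X_{k-1}$, and its fixed space in $V_k$ is $V_{k-1}$. Passing to its fixed points gives a homomorphism $\Pi\to\pi_{\Gamma_{k-1}}^{V_{k-1}}(X_{k-1})$ that sends $e_{V_k}(X_{k-1})$ to $e_{V_{k-1}}(X_{k-1})$. Hence $e_{V_k}(X_{k-1})\notin2\Pi$.

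As $\Gamma$ is a $2$-group, $A(\Gamma)/2$ is a finite local ring, so $I^n\subset2A(\Gamma)$ for some $n$. The spheres $S(\bb{C}^d)$, with the standard free action of $\Gamma$, exhaust a model of $E\Gamma$. By \eqref{eq:segal} there is $d_k$ such that the quotient map $\Pi\to\Pi/2\Pi$ factors through the homomorphism
\[
\Pi\to\pi_\Gamma^{V_k}\big(X_{k-1}\times S(\bb{C}^{d_k})\big)=\pi_\Gamma^{V_k}(X_k).
\]
This homomorphism sends $e_{V_k}(X_{k-1})$ to $e_{V_k}(X_k)$, which is therefore not divisible by $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:D}]
Choose the $d_j$ as in Lemma~\ref{lem:BU}. Let $(D\subset M)$ be the bounded completion of $(C(X)\subset C(X)\rtimes\bb{Z})$ in $\|\cdot\|_{2,\Delta}$, let $K=\{\tau_\mu:\mu\in\Delta\}$ be the extended traces, and let $u\in M$ be the canonical unitary. The expectation $E$ extends to $M$. By freeness, for each finite sum $a=\sum_jf_ju^j$ there is a partition of unity $(\phi_i)_i$ on $X$ with $E(a)=\sum_i\phi_i^{1/2}a\phi_i^{1/2}$. These averaging maps are $\|\cdot\|_{2,K}$-contractive and fix the commutant of $D$, so $D$ is maximal abelian. Thus $(D\subset M,K)$ is a tracial pair.

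We claim that for each self-adjoint $\psi\in D$ there are $\tau\in K$ and $c\in\bb{R}$ with $\|\psi-c\|_{2,\tau}=0$. Approximate $\psi$ in $\|\cdot\|_{2,K}$ by real continuous functions that depend on finitely many coordinates. By Lemma~\ref{lem:BU}, each of these is constant on an orbit closure, and hence almost everywhere for some $\mu\in\Delta$. So the continuous function $\mu\mapsto\tau_\mu(\psi^2)-\tau_\mu(\psi)^2$ on the compact set $\Delta$ has infimum zero. This proves the claim.

Suppose that the pair is locally subhomogeneous. Apply Proposition~\ref{prop:blocks} with $N_0=\{u\}$, and then Proposition~\ref{prop:nested}. We obtain a bounded subgroupoid $H$ of the Weyl groupoid of $(D_0\subset A_0)$ and $b\in B(H)$ with $\|u-b\|_{2,K}<1$. Let $r=\sup_y|Hy|$, let $S=\supp(u)$, and put
\[
\psi\coloneqq|E(u^*b)|^2\in D_0.
\]
The bisection $S$ has full source and range. Since $E(u^j)=0$ for $j\ne0$, the arrows $S^jy$, $j\in\bb{Z}$, are distinct for every unit $y$. By \eqref{eq:inner}, $\psi(y)\ne0$ implies $Sy\in H$. If $\psi$ were nonzero at $\rg(S^jy)$ for all $0\le j<r$, then $Hy$ would contain the $r+1$ arrows $y,Sy,\dots,S^ry$. Therefore
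\[
\prod_{j=0}^{r-1}u^{-j}\psi u^j=0.
\]
Take $\tau$ and $c$ from the claim. Applying $\tau$ to this product gives $c^r=0$, so $\tau(\psi)=0$. Then $\tau(u^*b)=\tau(E(u^*b))=0$, and hence $\|u-b\|_{2,\tau}^2=1+\tau(b^*b)\ge1$. This contradicts the choice of $b$.
\end{proof}

\begin{remark}
The action in Theorem~\ref{thmi:D} is not minimal. We do not know whether every free minimal action of a countably infinite amenable group has small cuts, let alone URP.
\end{remark}

\end{document}
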